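# The Undecidability of Lexicographic Linear Ranking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lexicographic linear ranking functions are a standard certificate in automated termination proofs, and complete synthesis algorithms are known for several restricted versions of them. We study the unrestricted version, and its subclass of multiphase ranking functions, for loops whose paths are given by linear constraints. We show that existence is undecidable for both classes, over the integers, the rationals and the reals. This holds already for deterministic loops with two paths and 103 variables that are guaranteed to terminate. We further give an algorithm, based on a Farkas dichotomy, that halts on exactly those loops that have a multiphase ranking function over the reals. Finally, we show that over the reals the existence of a ranking function with two components is $\exists\mathbb R$-complete.

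## 1 Introduction

Ranking functions are the usual means of proving that a program terminates. For programs with numerical variables, many tools search for a tuple of affine functions that decreases lexicographically in every step [2,10,13,14]. We consider loops with finitely many paths, each given by linear constraints on the old and the new values of the variables, and we ask whether the existence of such a tuple can be decided. The question matters in two areas:

1. *Termination analysis.* Only a complete procedure can tell a prover that no certificate exists, so that a longer search is pointless.
2. *Complexity analysis.* Multiphase ranking functions, a special kind of lexicographic ranking function, are used to derive runtime bounds [6,15].

The answer is known for three restricted classes. Bradley, Manna and Sipma [10] require each path to be ranked by a single component. Alias, Darte, Feautrier and Gonnord [2] require all components to be non-negative. Ben-Amram and Genaim [4] require non-negativity up to the component that ranks the step. In all three cases existence over the rationals is decidable in polynomial time [2,4,5].

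The general class [13] drops these restrictions and contains the multiphase ranking functions [6,14]. For these two classes, on loops with several paths, complete methods have been available only when the number of components is fixed in advance [14]. To our knowledge, decidability without such a bound has been open; see [8] for a survey of the area.

We settle both cases: existence is undecidable, even for terminating deterministic loops with two paths and a fixed number of variables. We also give a synthesis algorithm for multiphase ranking functions that halts whenever one exists over the reals. Finally, we determine the exact complexity over the reals for two components.

### 1.1 Overview and Illustration of Results

Our Algorithm 1 is modelled on Zuleger's analysis of vector addition systems with states (VASSs) [22]. It rests on a dichotomy obtained from Farkas' Lemma: a transition is either decreased by a quasi-ranking function or lies on a non-negative multi-cycle. The dichotomy is applied layer by layer. The ranking functions give upper bounds, and the multi-cycles are assembled along a tree into matching lower bounds. We give a similar dichotomy for linear constraints, and explain it on two loops.

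$$
\mathcal L_{\mathit{phase}}:\quad
\begin{array}{l}
x\ge0,\ \ x'=x+y,\ \ y'=y-1\\
x\ge0,\ \ x'=x+2y,\ \ y'=y-1
\end{array}
\qquad\quad
\mathcal L_{\mathit{split}}:\quad
\begin{array}{l}
x=y\ge1,\ \ x'=2x,\ \ y'=y\\
x=y\ge1,\ \ x'=x,\ \ y'=2y
\end{array}
$$

Each line is one path. The *displacement* of a step is the new state minus the old one.

In $\mathcal L_{\mathit{phase}}$ the function $y+1$ decreases in every step, so it ranks all steps with $y\ge-1$. On the remaining steps $x$ decreases and is non-negative. Hence $\langle y+1,x\rangle$ is a multiphase ranking function.

In $\mathcal L_{\mathit{split}}$ each path has a linear ranking function, and no run has two steps. Nevertheless there is no lexicographic ranking function. The state $(a,a)$ is the sum of the two displacements $(a,0)$ and $(0,a)$. So a non-constant affine function that increases on no step is negative at $(a,a)$ for large $a$, and it cannot rank the steps that start there. The same argument then applies to the next component.

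These are the two sides of a general dichotomy. Either a step is removed by a suitable decreasing function, or its source is approximately a large sum of displacements of other steps. If a step survives many rounds, then the steps in that sum have survived the previous round, and we obtain a tree of steps.

In a VASS the displacement of a transition does not depend on the counter values. Under linear constraints it does, and this lets the tree compute. We construct a loop in which a node labelled by a vector $s$ must have children labelled $M_1s$ and $M_2s$, for given matrices $M_1,M_2$. A ranking function then exists if and only if some product of these matrices leads out of the loop guard. This encodes the Post correspondence problem.

### 1.2 Related Work

The repeated use of a linear program to discard transitions goes back to Karp, Miller and Winograd and to Kosaraju and Sullivan [12]. From [22] we take the use of both sides of the dichotomy in every round of Algorithm 1.

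A single linear ranking function can be found by linear programming [19]. For one path, Ben-Amram and Genaim [6] show that lexicographic and multiphase ranking functions are equally powerful, and that a multiphase function with a given number of components can be found in polynomial time over the rationals. Ben-Amram, Doménech and Genaim [3] give an iterative procedure for one path and introduce the displacement polyhedron. This is the work closest to our Algorithm 1, and the idea of comparing states with displacements is theirs. With several paths their chains become trees. Our hardness results do not apply to a single path.

For several paths, Leike and Heizmann [14] reduce each fixed template to non-linear constraints, and Larraz et al. [13] use an incomplete search. Theorem 8 shows that the resulting problem can be as hard as the existential theory of the reals. Bounding the number of components was already known to be NP-hard for the class of [10], see [5].

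Termination itself is undecidable for loops with several paths [7,21]. For one path over the reals it has recently been proved decidable [11]. Monniaux [16] shows that the existence of polyhedral invariants is undecidable. These results do not yield ours: all loops in our reduction terminate, and no initial states are given.

The encoding of words by integer matrices is due to Paterson [18]. Squaring the difference of two encodings, and merging many matrices into two by a cyclic shift, are standard in the theory of probabilistic automata [9].

## 2 Preliminaries

*Basic Notation.* An affine function on $\mathbb R^n$ is written $\rho=\ell+c$, with linear part $\ell$ and constant $c$. Coefficients are real unless stated otherwise. We write $\|\ell\|$ for the sum of the absolute values of the coefficients of $\ell$. For a linear form $f$ and a matrix $M$, we write $fM$ for the form $s\mapsto f(Ms)$.

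*Loops.* A *loop* with $n$ variables is a finite list of *paths*. Each path is a polyhedron in $\mathbb R^{2n}$ given by non-strict linear inequalities with rational coefficients. A *transition* is a point $\tau=(x,x')$ of some path. Its *source* is $\mathrm{src}(\tau)=x$ and its *displacement* is $\mathrm{disp}(\tau)=x'-x$. For $\rho=\ell+c$ we set
$$\Delta\rho(\tau)=\rho(x)-\rho(x')=-\ell(\mathrm{disp}(\tau)).$$
A *run* is a sequence of transitions in which each one starts where the previous one ends. A loop is *deterministic* if no two distinct transitions have the same source.

*Ranking Functions.* Let $\mathbb D$ be $\mathbb Z$, $\mathbb Q$ or $\mathbb R$. A tuple $\langle\rho_1,\dots,\rho_d\rangle$ of affine functions is a *ranking function over $\mathbb D$* of *depth* $d$ if every transition $\tau\in\mathbb D^{2n}$ has an index $i$ with $\rho_i(\mathrm{src}(\tau))\ge0$ and the following further properties.

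| class | component $i$ | components $j<i$ |
|---|---|---|
| *multiphase* | $\Delta\rho_i(\tau)\ge1$ | $\Delta\rho_j(\tau)\ge1$ |
| *lexicographic* | $\Delta\rho_i(\tau)\ge1$ | $\Delta\rho_j(\tau)\ge0$ |
| *weak lexicographic* | $\Delta\rho_i(\tau)>0$ | $\Delta\rho_j(\tau)\ge0$ |

We then say that $\rho_i$ *ranks* $\tau$. Each class is contained in the next. A ranking function over $\mathbb R$ is also one over $\mathbb Q$ and over $\mathbb Z$. The weak class is included so that our negative results do not depend on details of the definition.

*Source Problems.* An instance of the *Post correspondence problem* (PCP) consists of pairs $(g_1,h_1),\dots,(g_k,h_k)$ of words over $\{1,2\}$. A *solution* of length $L\ge1$ is a sequence $i_1\cdots i_L$ with $g_{i_1}\cdots g_{i_L}=h_{i_1}\cdots h_{i_L}$. PCP is complete for the recursively enumerable sets, and it is undecidable already for $k=5$ [17].

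The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to the existential theory of the reals. An instance of *ETR-INV* is a set of equations of the forms $a_i=1$, $a_i+a_j=a_k$ and $a_ia_j=1$ in unknowns $a_1,\dots,a_m$. Deciding whether it has a solution in $[\frac12,2]^m$ is $\exists\mathbb R$-complete [1].

The proofs are collected in the appendix.

## 3 A Dichotomy Result

We fix a loop, an integer $N\ge1$, and a rational polyhedron $S\subseteq\mathbb R^n$ in which at least one transition starts. Let $H(S)$ be the closed convex hull of the displacements of the transitions that start in $S$. The set
$$E_N(S)=H(S)+[-\tfrac1N,\tfrac1N]^n$$
is a rational polyhedron. We write it as $\mathrm{conv}(V)+\mathrm{cone}(R)$ with finite sets $V,R$ of rational vectors, and we define
$$K_N(S)=N\cdot\mathrm{conv}(V)+\mathrm{cone}(V\cup R).$$
Equivalently, $K_N(S)=\{\lambda y\mid \lambda\ge N,\ y\in E_N(S)\}$.

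A loop has a single control location, so every transition is a cycle and a multi-cycle is a weighted collection of transitions. Thus $K_N(S)$ consists of the values of multi-cycles of total weight at least $N$, with an error of $1/N$ per unit of weight.

**Lemma 1.** *One can compute a finite set $\Phi_N(S)$ of rational affine functions with the following properties.*

1. *Every $\rho\in\Phi_N(S)$ satisfies $\Delta\rho\ge1$ on all transitions that start in $S$.*
2. *Every $x\in\mathbb R^n$ satisfies exactly one of the following:*

| (P) | (Q) |
|---|---|
| $x\in K_N(S)$ | $\rho(x)>0$ for some $\rho\in\Phi_N(S)$ |

The next lemma shows that a state on side (P) also escapes every other decreasing function whose coefficients are small compared with $N$.

**Lemma 2.** *Let $\rho=\ell+c$ satisfy $\Delta\rho\ge1$ on all transitions that start in $S$. If $2\|\ell\|\le N$ and $2c<N$, then $\rho$ is negative on $K_N(S)$.*

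*Example 3.* We take $\mathcal L_{\mathit{phase}}$ and $N=2$. We have $H(\mathbb R^2)=\mathbb R\times\{-1\}$, so $K_2(\mathbb R^2)$ is the half-plane $S_1=\{y\le-1\}$. Next, $H(S_1)=(-\infty,-1]\times\{-1\}$. Hence all points of $K_2(S_1)$ satisfy $x\le-1$, and no transition starts there.

## 4 Main Algorithm

Algorithm 1 applies the dichotomy repeatedly. In each round it records the functions of side (Q) and keeps the states of side (P).

> **Algorithm 1.** *Input:* a loop with at least one transition.
>
> For $N=1,2,3,\dots$:
>
> 1. Set $S_0:=\mathbb R^n$, and let $F$ be the empty list.
> 2. For $j=1,\dots,N$:
>    - append the functions of $\Phi_N(S_{j-1})$ to $F$;
>    - set $S_j:=S_{j-1}\cap K_N(S_{j-1})$;
>    - if no transition starts in $S_j$, return $F$.

**Theorem 4.** *Algorithm 1 halts if and only if the loop has a multiphase ranking function over $\mathbb R$. In that case it returns one with rational coefficients.*

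So a loop either has a multiphase ranking function, or it has arbitrarily high trees of transitions in which the source of every inner node is approximately a large sum of displacements of its children. Our main result shows that no algorithm can separate these two cases, even if the second case is strengthened to exclude all weak lexicographic functions.

**Theorem 5.** *From a PCP instance with $k$ pairs one can compute a deterministic loop with two paths and $20k+3$ variables, in which no run has two steps, such that the following holds.*

1. *If the instance has a solution of length $L$, then the loop has a multiphase ranking function over $\mathbb R$ with integer coefficients and depth at most $2kL$.*
2. *If the instance has no solution, then the loop has no weak lexicographic ranking function over $\mathbb Z$.*

The loop is constructed in Section 5. The two items are proved in Sections 6 and 7 (Theorems 12 and 15).

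**Corollary 6.** *For each of the three classes and each of the domains $\mathbb Z,\mathbb Q,\mathbb R$, it is undecidable whether a loop has a ranking function. This holds for rational as well as real coefficients, and already for terminating deterministic loops with two paths and 103 variables.*

We have not tried to minimize the number of variables.

**Corollary 7.** *Over $\mathbb R$, each of the three existence problems is complete for the recursively enumerable sets. For loops that have a ranking function, its least depth is not bounded by any computable function of the size of the loop.*

In Section 8 we show that bounding the depth restores decidability, but at a price.

**Theorem 8.** *For each of the three classes, deciding whether a loop has a ranking function over $\mathbb R$ of depth at most two is $\exists\mathbb R$-complete. For multiphase functions, the problem is also $\exists\mathbb R$-complete when the depth bound is part of the input and written in unary.*

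## 5 The Loop of the Reduction

We first express PCP by two matrices. For a word $w=w_1\cdots w_d$ over $\{1,2\}$ we write $M_w=M_{w_1}\cdots M_{w_d}$.

**Lemma 9.** *From a PCP instance with $k$ pairs one can compute, for $D=10k+1$, matrices $M_1,M_2\in\mathbb Z^{D\times D}$, a vector $u\in\mathbb Z^D$ and integer linear forms $z,\varphi$ with the following properties.*

1. *$M_1$ is a permutation matrix, and $\ker M_2^2=\ker M_2$.*
2. *$zM_1=zM_2=z$ and $z(u)=1$.*
3. *If the instance has a solution of length $L$, then $\varphi M_w=-z$ for some $w$ with $1\le|w|\le2kL$.*
4. *If the instance has no solution, then $\varphi(M_wu)\ge0$ for all $w$.*

The loop $\mathcal L$ has the variables $s,p\in\mathbb R^D$ and $e\in\mathbb R$. Both paths contain the *guard*
$$z(s)\ge1,\qquad\varphi(s)\ge0,\qquad p=M_2s,$$
and the following further constraints:
$$
\begin{array}{lllll}
\text{path 1:}& e\ge1, & s'=s+M_1^{-1}s, & p'=p, & e'=2e,\\
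\text{path 2:}& e\le0, & s'=s, & p'=p+s, & e'=2e.
\end{array}
$$
The variable $e$ serves only to make the loop deterministic.

**Lemma 10.** *$\mathcal L$ is deterministic, and no run of $\mathcal L$ has two steps.*

The loop is designed with side (P) of the dichotomy in mind. Ignoring $e$, the displacements of the two paths have the forms $(M_1^{-1}s_1,0)$ and $(0,s_2)$. They add up to the state $(s,M_2s)$ exactly when $s_1=M_1s$ and $s_2=M_2s$. Thus a tree with root $s$ must contain all vectors $M_ws$ up to its height, and all of them must satisfy the guard.

## 6 Proof of the Existence Theorem

We use side (Q) of the dichotomy. The next lemma turns an inequality that holds at a child into a monotone function that constrains the parent. For a linear form $f$ on $\mathbb R^D$ we define two functions on states:
$$f^{[1]}(s,p,e)=f(M_1s),\qquad f^{[2]}(s,p,e)=f(p).$$

**Lemma 11.** *Let $i\in\{1,2\}$, and consider a transition of $\mathcal L$ with source $(s,p,e)$. The value of $f^{[i]}$ at the source is $f(M_is)$. Along the transition, $f^{[i]}$ increases by $f(s)$ if the transition belongs to path $i$, and it is unchanged otherwise.*

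*Proof Outline of the Existence Theorem.* Suppose that $f(s)\ge0$ on all transitions that have not yet been ranked. Then $-f^{[i]}$ increases on none of them. Subtracting a small multiple of $z^{[1]}+z^{[2]}$ makes it strictly decreasing, so it can serve as the next component. The transitions that this component leaves unranked satisfy $f(M_is)\ge0$, up to a small multiple of $z(s)$. We start from $f=\varphi$ and follow a word with $\varphi M_w=-z$. The final inequality contradicts $z(s)\ge1$.

**Theorem 12.** *If $\varphi M_w=-z$ for a word $w$ of length $d\ge1$, then $\mathcal L$ has a multiphase ranking function over $\mathbb R$ of depth $d$ with integer coefficients.*

## 7 Proof of the Non-Existence Theorem

We use side (P). Lemma 2 concerns only strictly decreasing functions, whereas a lexicographic component may be constant on some transitions. The second condition of the following principle deals with such components.

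**Proposition 13 (Multi-Cycle Principle).** *Let $W_1,\dots,W_r$, with $r\ge1$, be non-empty sets of integer transitions of a loop, each closed under addition. Let $Y$ be the set of finite sums of displacements of transitions from $W_1\cup\dots\cup W_r$. Assume the following.*

1. *The source of every transition in $W_1\cup\dots\cup W_r$ belongs to $Y$.*
2. *For every linear form $\ell$ with $\ell\le0$ on $Y$ and every $i$: if $\ell$ vanishes on all sources of $W_i$, then it vanishes on all displacements of $W_i$.*

*Then the loop has no weak lexicographic ranking function over $\mathbb Z$.*

*Example 14.* For $\mathcal L_{\mathit{split}}$ we let $W_i$ be the set of integer transitions of path $i$. Both conditions follow from $(a,a)=(a,0)+(0,a)$.

*Proof Outline of the Non-Existence Theorem.* Let $C$ be the set of non-empty finite sums of vectors $M_wu$. We let $W_i$ consist of the integer transitions of path $i$ with $s\in M_iC$. Condition 1 holds because each $s\in C$ has its children $M_1s$ and $M_2s$ in $C$. Condition 2 follows from item 1 of Lemma 9.

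**Theorem 15.** *If $\varphi(M_wu)\ge0$ for all words $w$, then $\mathcal L$ has no weak lexicographic ranking function over $\mathbb Z$.*

## 8 Ranking Functions of Depth Two

If the first component is negative on a half-space of sources, then a linear form that is bounded above on this half-space must be proportional to that component's linear part. Different paths may use different factors of proportionality, and this allows us to express multiplication.

We fix an ETR-INV instance with unknowns $a_1,\dots,a_m$, where $m\ge1$, and add an unknown $a_0$ that stands for the constant 1. The linear equations and the bounds $a_0\le2a_i\le4a_0$ can be written as $v^Ta\le0$, for $v$ in a finite set $G\subseteq\mathbb Z^{m+1}$. Let $e_0,\dots,e_m$ be the unit vectors.

The loop $\mathcal L'$ has variables $x,y\in\mathbb R^{m+1}$. All its paths contain the constraint $y=0$. They are:

- (A) $x$ is arbitrary, and $x'=y'=x-e_0$.
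- (B) $x=0$, $x'=-e_0$, and $y'$ is arbitrary.
- (C) For each $v\in G$: $x=0$, $y'=0$, and $x'+e_0\in\mathbb R_{\ge0}\,v$.
- (D) For each equation $a_ia_j=1$: $x=x_0e_0+x_ie_i$, $x'=x-e_0$, and $y'=x_0e_j+(x_i-1)e_0$.

**Lemma 16.**

1. *If $a$, with $a_0=1$, solves the instance, then $\langle a^Tx,\,a^Ty\rangle$ is a multiphase ranking function for $\mathcal L'$ over $\mathbb R$.*
2. *Let $\langle\rho_1,\rho_2\rangle$ be a weak lexicographic ranking function for $\mathcal L'$ over $\mathbb R$, and let $\alpha$ be the coefficient vector of $x$ in $\rho_1$. Then $\alpha_0>0$, and $\alpha/\alpha_0$ solves the instance.*

*Example 17.* The equations $a_1=1$, $a_1+a_2=a_3$, $a_2a_3=1$ force $a_3=(1+\sqrt5)/2$. The resulting loop has a ranking function of depth two, but none of that depth with rational coefficients. By Theorem 4 it has a rational one of larger depth.

## A Proof of Lemma 1

For each path, the displacements of the transitions that start in $S$ form a rational polyhedron, because they are a linear image of one. We compute generating points and directions for each of these polyhedra that is non-empty. Together they generate $H(S)$. Hence we can compute $V$ and $R$.

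By the Farkas–Minkowski–Weyl theorem [20], we can compute finitely many rational inequalities $\ell(x)\le b$ that define $K_N(S)$. Since $K_N(S)$ is non-empty, we may assume that each $\ell$ is non-zero. There may be no inequality at all. For each inequality we put
$$\rho=\frac N{\|\ell\|}(\ell-b)$$
into $\Phi_N(S)$. Item 2 is then immediate.

For item 1, let $y\in E_N(S)$ and $x\in K_N(S)$. We have $y\in\mathrm{cone}(V\cup R)$, so $x+ty\in K_N(S)$ for all $t\ge0$. This forces $\ell(y)\le0$.

Now let $h$ be the displacement of a transition that starts in $S$. The maximum of $\ell$ on $h+[-\frac1N,\frac1N]^n\subseteq E_N(S)$ is $\ell(h)+\|\ell\|/N$. Hence $\ell(h)\le-\|\ell\|/N$, which says that $\Delta\rho\ge1$ on this transition. ∎

## B Proof of Lemma 2

We have $\ell\le-1$ on all displacements of transitions that start in $S$, and hence on $H(S)$. Therefore $\ell\le-1+\|\ell\|/N\le-\frac12$ on $E_N(S)$. It follows that $\ell\le-\frac12$ on $V$ and $\ell\le0$ on $R$. Thus $\rho\le-\frac N2+c<0$ on $K_N(S)$. ∎

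## C Proof of Theorem 4

Whenever round $j$ is executed, some transition starts in $S_{j-1}$, so Lemmas 1 and 2 apply.

Assume that the algorithm returns $F$ in round $d$ for the value $N$. Let $\tau$ be a transition with source $x$. We have $x\in S_0$ and $x\notin S_d$, so there is a $j$ with $x\in S_{j-1}\setminus S_j$. By item 2 of Lemma 1, some $\rho\in\Phi_N(S_{j-1})$ is positive at $x$. Since $x$ belongs to $S_0,\dots,S_{j-1}$, item 1 shows that all functions appended in rounds $1,\dots,j$ decrease by at least 1 on $\tau$. Hence $\rho$ ranks $\tau$, and $F$ is a multiphase ranking function.

Conversely, let $\langle\rho_1,\dots,\rho_d\rangle$ be a multiphase ranking function over $\mathbb R$, with $\rho_j=\ell_j+c_j$. Choose $N\ge d$ such that $2\|\ell_j\|\le N$ and $2c_j<N$ for all $j$. Suppose that the algorithm reaches this value of $N$. We claim that $\rho_1,\dots,\rho_j$ are negative on $S_j$, for every round $j\le d$ that is executed.

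Assume the claim for $j-1$; for $j=1$ this assumption is empty. A transition that starts in $S_{j-1}$ is not ranked by any of $\rho_1,\dots,\rho_{j-1}$. It is therefore ranked at an index at least $j$, and so satisfies $\Delta\rho_j\ge1$. By Lemma 2, $\rho_j$ is negative on $K_N(S_{j-1})\supseteq S_j$. As $S_j\subseteq S_{j-1}$, the claim follows.

If round $d$ is executed, then all components are negative on $S_d$, so no transition starts there. The algorithm thus returns in round $d$ at the latest. ∎

## D Proof of Lemma 9

For a word $g$ over $\{1,2\}$, let $[g]$ be its value in base 3, where the empty word has value 0. The map $g\mapsto[g]$ is injective, and $[gg']=3^{|g'|}[g]+[g']$. For a non-empty sequence $\pi=i_1\cdots i_L$ of indices we set
$$\alpha=[g_{i_1}\cdots g_{i_L}],\qquad\beta=[h_{i_1}\cdots h_{i_L}],\qquad v(\pi)=(\alpha,\beta,\alpha^2,\alpha\beta,\beta^2).$$

Appending the index $i$ replaces $\alpha$ by $P\alpha+[g_i]$ and $\beta$ by $Q\beta+[h_i]$, where $P=3^{|g_i|}$ and $Q=3^{|h_i|}$. Expanding the three products gives an integer matrix $A_i$ and an integer vector $b_i$ with
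$$v(\pi i)=A_iv(\pi)+b_i\quad\text{for all }\pi.$$
The matrix $A_i$ is triangular with diagonal $P,Q,P^2,PQ,Q^2$, and hence invertible. We further set $A_{k+i}=0$ and $b_{k+i}=v(i)$ for $1\le i\le k$.

We write a vector $s\in\mathbb R^D$ as $(\zeta,s_1,\dots,s_{2k})$, with $\zeta\in\mathbb R$ and *blocks* $s_j\in\mathbb R^5$. The objects of the lemma are defined as follows.

- $z(s)=\zeta$ and $\varphi(s)=s_1(3)-2s_1(4)+s_1(5)-\zeta$.
- $M_1$ keeps $\zeta$ and shifts the blocks cyclically by one position.
- $M_2$ keeps $\zeta$ and replaces every block $s_j$ by $A_js_j+\zeta b_j$.
- $u=(1,v(1),\dots,v(1))$.

If the first block of $s$ is $\zeta\,v(\pi)$, then
$$\varphi(s)=\zeta\cdot\big((\alpha-\beta)^2-1\big).\tag{$*$}$$

Item 2 is clear. For item 1, let $M_2^2s=0$. Then $\zeta=0$, and so $A_j^2s_j=0$ for every $j$. Each $A_j$ is invertible or zero, so $A_js_j=0$. Hence $M_2s=0$.

For item 3, let $\pi=i_1\cdots i_L$ be a solution and let $s$ be arbitrary. After one application of $M_2$, block $k+i_1$ equals $\zeta\,v(i_1)$. Using at most $2k-1$ applications of $M_1$, we move this block to position $i_2$. The next application of $M_2$ turns it into $\zeta\,v(i_1i_2)$. We continue in this way, and after the $L$-th application of $M_2$ we move the block to position 1. This defines a product $M_w$ of at most $2kL$ factors that does not depend on $s$. The first block of $M_ws$ is $\zeta\,v(\pi)$, and $\alpha=\beta$ holds for $\pi$. By $(*)$ we get $\varphi(M_ws)=-z(s)$.

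For item 4, induction on $|w|$ shows that $M_wu=(1,v(\pi_1),\dots,v(\pi_{2k}))$ for some non-empty sequences $\pi_j$. If there is no solution, then the integers $\alpha$ and $\beta$ of $\pi_1$ differ. By $(*)$ we get $\varphi(M_wu)\ge0$. ∎

## E Proof of Lemma 10

The conditions on $e$ exclude each other, and on each path the target is a function of the source. Hence $\mathcal L$ is deterministic.

After a step on path 1 we have $p'-M_2s'=-M_2M_1^{-1}s$. After a step on path 2 we have $p'-M_2s'=s$. The form $z$ takes the non-zero values $-z(s)$ and $z(s)$ on these two vectors. So the target of every transition violates the guard. ∎

## F Proof of Lemma 11

The value at the source follows from the definition and from the guard $p=M_2s$. Path 1 adds $M_1^{-1}s$ to $s$ and keeps $p$. It therefore adds $f(s)$ to $f^{[1]}$ and keeps $f^{[2]}$. Path 2 keeps $s$ and adds $s$ to $p$. It therefore keeps $f^{[1]}$ and adds $f(s)$ to $f^{[2]}$. ∎

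## G Proof of Theorem 12

Let $w=w_1\cdots w_d$. We define integer linear forms by
$$f_0=3d\,\varphi,\qquad f_j=f_{j-1}M_{w_j}+2z\quad(1\le j\le d).$$
Because $zM_1=zM_2=z$, we have $f_d=3d\,\varphi M_w+2d\,z=-d\,z$. The components of the ranking function are
$$\rho_j=-f_{j-1}^{[w_j]}-z^{[1]}-z^{[2]}\qquad(1\le j\le d).$$

Let $\tau$ be a transition with source $(s,p,e)$. By Lemma 11, the value of $\rho_j$ at the source is
$$-f_{j-1}(M_{w_j}s)-2z(s)=-f_j(s).$$
The same lemma gives
$$\Delta\rho_j(\tau)=\begin{cases}f_{j-1}(s)+z(s)&\text{if }\tau\text{ belongs to path }w_j,\\ z(s)&\text{otherwise.}\end{cases}$$
Since $z(s)\ge1$, we have $\Delta\rho_j(\tau)\ge1$ whenever $f_{j-1}(s)\ge0$.

The guard gives $f_0(s)\ge0$ and $f_d(s)<0$. Let $i\ge1$ be the least index with $f_i(s)<0$. Then $\rho_i$ is positive at the source, and $\Delta\rho_j(\tau)\ge1$ for all $j\le i$. Hence $\rho_i$ ranks $\tau$. ∎

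## H Proof of Proposition 13

Assume that $\langle\rho_1,\dots,\rho_d\rangle$ is a weak lexicographic ranking function over $\mathbb Z$. We say that $\rho_j$ *acts on* $\tau$ if $\rho_j(\mathrm{src}(\tau))\ge0$ and $\Delta\rho_j(\tau)>0$. A component that ranks a transition acts on it.

By induction on $j=0,\dots,d$, we construct transitions $\sigma_i^j\in W_i$ for all $i$, such that none of $\rho_1,\dots,\rho_j$ acts on any element of $\sigma_i^j+W_i$. For $j=d$ this is a contradiction, because $\sigma_1^d+W_1$ is a non-empty set of integer transitions.

We choose the $\sigma_i^0$ arbitrarily. Let $j\ge1$, and let $\ell$ be the linear part of $\rho_j$. Every element of $\sigma_i^{j-1}+W_i$ is ranked at an index at least $j$, and hence satisfies $\Delta\rho_j\ge0$. We apply this to $\sigma_i^{j-1}+N\tau$, for $\tau\in W_i$ and integers $N\ge1$, and get
$$\ell(\mathrm{disp}(\sigma_i^{j-1}))+N\,\ell(\mathrm{disp}(\tau))\le0.$$
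Letting $N$ grow shows that $\ell(\mathrm{disp}(\tau))\le0$. This holds for all $i$ and all $\tau\in W_i$, so $\ell\le0$ on $Y$. By condition 1, we then have $\ell\le0$ on the sources of all $W_i$.

We now fix $i$ and distinguish two cases.

- If $\ell$ vanishes on all displacements of $W_i$, then $\rho_j$ acts on no element of $W_i$. We set $\sigma_i^j=\sigma_i^{j-1}$.
- Otherwise, condition 2 gives a $\tau\in W_i$ with $\ell(\mathrm{src}(\tau))<0$. We set $\sigma_i^j=\sigma_i^{j-1}+N\tau$, with $N\ge1$ so large that $\rho_j(\mathrm{src}(\sigma_i^j))<0$. Since $\ell\le0$ on the sources of $W_i$, the function $\rho_j$ is negative at all sources of $\sigma_i^j+W_i$.

In both cases $\rho_j$ acts on no element of $\sigma_i^j+W_i$. This set is contained in $\sigma_i^{j-1}+W_i$, so the earlier components do not act on it either. ∎

## I Proof of Theorem 15

Let $C\subseteq\mathbb Z^D$ be the set of non-empty finite sums of vectors $M_wu$. It is closed under addition, and $M_iC\subseteq C$ for $i=1,2$. Every $c\in C$ satisfies $z(c)\ge1$ by Lemma 9, and $\varphi(c)\ge0$ by assumption. We define two sets of integer transitions.

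- $W_1$ contains the transitions of path 1 with source $(s,M_2s,e)$, where $s\in M_1C$ and $e\ge1$ is an integer.
- $W_2$ contains the transitions of path 2 with source $(s,M_2s,e)$, where $s\in M_2C$ and $e\le0$ is an integer.

All these sources satisfy the guard. Both sets are non-empty, and both are closed under addition because the updates are linear. Their displacements are exactly the vectors
$$(c,0,e_1)\ \text{ for }c\in C,\ e_1\ge1,\qquad\text{and}\qquad(0,M_2c,e_2)\ \text{ for }c\in C,\ e_2\le0,$$
with integers $e_1,e_2$. We verify the two conditions of Proposition 13.

*Condition 1.* Every source has the form $(c,M_2c,e)$ with $c\in C$ and $e\in\mathbb Z$. We write $e=e_1+e_2$ with $e_1\ge1$ and $e_2\le0$. The source is then the sum of the displacements $(c,0,e_1)$ and $(0,M_2c,e_2)$.

*Condition 2.* Let $\ell(s,p,e)=\ell_1(s)+\ell_2(p)+\gamma e$ be non-positive on $Y$. Letting $e_1\to\infty$ and $e_2\to-\infty$ shows that $\gamma=0$. Hence $\ell_1(c)\le0$ and $\ell_2(M_2c)\le0$ for all $c\in C$.

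Suppose that $\ell$ vanishes on the sources of $W_i$. Then $\ell_1(s)+\ell_2(M_2s)=0$ for all $s\in M_iC$. Both summands are non-positive, so both are zero. Let $U$ be the real span of $C$; it satisfies $M_1U\subseteq U$ and $M_2U\subseteq U$.

- For $i=1$, the form $\ell_1$ vanishes on $M_1U$. This space equals $U$ because $M_1$ is invertible. So $\ell$ vanishes on the displacements of $W_1$.
- For $i=2$, the form $\ell_2$ vanishes on $M_2^2U$. This is a subspace of $M_2U$, and it has the same dimension because $\ker M_2^2=\ker M_2$. So $\ell_2$ vanishes on $M_2U$, and $\ell$ vanishes on the displacements of $W_2$.

The theorem now follows from Proposition 13. ∎

## J Proof of Theorem 5 and Corollaries 6 and 7

The loop $\mathcal L$ has two paths and $2D+1=20k+3$ variables. Theorem 5 follows from Lemmas 9 and 10 together with Theorems 12 and 15.

For Corollary 6, we fix a class, a domain and a kind of coefficients. A multiphase ranking function over $\mathbb R$ with integer coefficients is admissible for this choice. Conversely, every admissible ranking function is a weak lexicographic one over $\mathbb Z$. So by Theorem 5, the loop $\mathcal L$ has an admissible ranking function if and only if the PCP instance has a solution. We take $k=5$.

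For Corollary 7, the existence of a ranking function over $\mathbb R$ of a given depth is a first-order sentence over the reals, and hence decidable by Tarski's theorem. Trying all depths shows that the problems are recursively enumerable. They are hard for that class by the reduction from PCP. A computable bound on the least depth would make them decidable. ∎

## K Proof of Lemma 16

*Item 1.* Let $\rho_1=a^Tx$ and $\rho_2=a^Ty$. On paths (A), (B) and (D) we have $\Delta\rho_1=a_0=1$. On path (C) we have $\Delta\rho_1=1-t\,v^Ta\ge1$, where $x'+e_0=tv$ with $t\ge0$. Hence $\rho_1$ ranks every transition with $a^Tx\ge0$. This includes all transitions of (B) and (C).

Now let $a^Tx<0$. The value of $\rho_2$ at the source is 0. On path (A) we have $\Delta\rho_2=1-a^Tx\ge1$. On path (D) we use $a_ia_j=1$ and get
$$\Delta\rho_2=1-a_jx_0-x_i=1-a_j\,a^Tx\ge1.$$
So $\rho_2$ ranks the transition.

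*Item 2.* We write
$$\rho_1=\alpha^Tx+\bar\alpha^Ty+c_1,\qquad\rho_2=\bar\beta^Tx+\beta^Ty+c_2.$$
Every transition satisfies $\Delta\rho_1\ge0$. Path (B) therefore gives $\bar\alpha=0$, and the paths (C) give $v^T\alpha\le0$ for all $v\in G$. In particular $\alpha_0\le2\alpha_i\le4\alpha_0$ for all $i\ge1$. So either $\alpha=0$, or all entries of $\alpha$ are positive.

Let $X=\{x\mid\alpha^Tx+c_1<0\}$ if $\alpha\ne0$, and let $X=\mathbb R^{m+1}$ if $\alpha=0$. In both cases, every transition with $x\in X$ must be ranked by $\rho_2$. Moreover, $-te_0\in X$ for all large $t$.

We consider path (A). The function $\rho_2$ is non-negative at the sources $(-te_0,0)$ for large $t$, so $\bar\beta_0\le0$. For all $x\in X$ we further have
$$\Delta\rho_2=\bar\beta_0-\beta^T(x-e_0)>0.$$
It follows that $\beta\ne0$ and that $\beta^Tx$ is bounded above on $X$. Hence $X$ is not the whole space, so $\alpha_0>0$ and $X$ is a half-space. A linear form that is bounded above on this half-space is a non-negative multiple of $\alpha$. Thus $\beta=\nu\alpha$ with $\nu>0$.

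We next consider the path (D) of an equation $a_ia_j=1$. Here
$$\Delta\rho_2=\bar\beta_0+\beta_0-(\beta_jx_0+\beta_0x_i),$$
and this is positive on the half-plane $\alpha_0x_0+\alpha_ix_i+c_1<0$. So $(\beta_j,\beta_0)$ is a multiple of $(\alpha_0,\alpha_i)$, which gives $\beta_j\alpha_i=\beta_0\alpha_0$. With $\beta=\nu\alpha$ we obtain $\alpha_i\alpha_j=\alpha_0^2$. Therefore $\alpha/\alpha_0$ satisfies all equations and all bounds. ∎

## L Proof of Theorem 8

The loop $\mathcal L'$ can be computed in polynomial time. A ranking function of smaller depth can be extended to depth two by appending zero functions. Hence Lemma 16 gives $\exists\mathbb R$-hardness in all cases.

For membership we use Motzkin's transposition theorem [20]. It states that a system $A\tau<b$, $B\tau\le c$ has no real solution if and only if there are vectors $\lambda,\mu\ge0$ with $\lambda^TA+\mu^TB=0$ such that

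- $\lambda^Tb+\mu^Tc<0$, or
- $\lambda\ne0$ and $\lambda^Tb+\mu^Tc\le0$.

We treat the coefficients of the components as unknowns. For depth two, the statement that $\tau$ is not ranked is a disjunction of constantly many systems of inequalities, each linear in $\tau$.

For multiphase functions of depth $d$, it is a disjunction of $d+1$ such systems. One of them says that all components are negative at the source. For each $j\le d$, another says that $\rho_1,\dots,\rho_{j-1}$ are negative at the source and that $\Delta\rho_j(\tau)<1$.

The tuple is a ranking function if and only if none of these systems has a solution on any path. By Motzkin's theorem, this is an existential formula of polynomial size in the coefficients and the multipliers. ∎
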